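\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\G}{{\mathbb G}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\XX}{{\mathcal X}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\adj}{\operatorname{adj}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\De}{\Delta}
\newcommand{\wt}{\widetilde}
\newcommand{\sub}{\subset}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

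\title{Non-planar smooth limits of plane curves of prime degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that smooth plane curves of degree $d$ specialize to a smooth non-planar curve whenever $d-1$ is not
squarefree, and also for all large $d$ in certain arithmetic progressions attached to Markov triples. This disproves
the conjecture of DeVleming and Stapleton that in prime degree such limits exist only when the degree is a Markov
number. The conjecture fails for $d=17$ and for more than two thirds of all primes. For every $d\equiv 1\bmod 4$,
$d\ge 5$, we also construct a smooth canonically polarized limit of surfaces of degree $d$ in $\P^3$ that is not a
hypersurface.
\end{abstract}

\maketitle

\section*{Introduction}

This paper is concerned with the closure of the locus of plane curves in the moduli space of smooth complex curves.
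Let us fix $d\ge 4$ and set $g=(d-1)(d-2)/2$. We call a smooth projective curve of genus $g$ a {\it smooth limit of
plane curves of degree $d$} if its class in $M_g$ lies in the closure of the locus of smooth plane curves. The problem
is to decide for which $d$ such a limit can be non-planar.

Recall that in composite degree a hypersurface can specialize to a smooth cyclic cover of a hypersurface of smaller
degree (see \cite{Mori}, and \cite{CL} for iterated covers). This led Mori to ask whether, in prime degree and in
dimension at least $3$, every smooth limit of hypersurfaces is a hypersurface. Ottem and Schreieder \cite{OS} showed
that this is so for quintics, and for septic threefolds. In dimensions $1$ and $2$ the statement is false already for
$d=5$, by the examples of Griffin \cite{Griffin} and Horikawa \cite{Horikawa}.

DeVleming and Stapleton \cite{DS} related these examples to {\it Markov triples}, i.e., to the solutions in positive
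integers of
$$a^2+b^2+c^2=3abc.$$
By the work of Hacking and Prokhorov \cite{HP}, such triples govern the log terminal degenerations of $\P^2$.
Their entries $1,2,5,13,29,34,89,\ldots$ are called {\it Markov numbers}. Using Cartier divisors on these
degenerations, DeVleming and Stapleton produced a non-planar smooth limit for every Markov number $d>2$. They
conjectured that in prime degree all smooth limits are obtained in this way, and verified this for $d=5$ and $d=7$.
In particular, they made the following prediction.

\medskip

\noindent
{\bf Conjecture} (\cite{DS}). {\it If $d$ is a prime that is not a Markov number, then every smooth limit of plane
curves of degree $d$ is a plane curve.}

\medskip

Our main result shows that non-planar limits are much more common.

\medskip

\noindent
{\bf Theorem A} (see Theorems \ref{flex-thm} and \ref{Markov-thm}). {\it There exists a non-planar smooth limit of
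plane curves of degree $d$ in each of the following cases:

\noindent
(i) $d=kn^2+1$ with $n\ge 2$ and $k\ge 1$;

\noindent
(ii) $bd\equiv a\bmod c^2$, where $(a,b,c)$ is a Markov triple with $c>1$, and $d$ exceeds a bound depending on this
triple.}

\medskip

As a consequence, the Conjecture is false for
$$d=17,\ 19,\ 37,\ 41,\ 53,\ 61,\ 73,\ 97,\ \ldots,$$
and the primes for which it is false have lower density greater than $2/3$ (see Corollary \ref{prime-cor}). For
comparison, there are only $O(\log^2N)$ Markov numbers up to $N$ (see \cite{Zagier}), and it is not known whether
infinitely many of them are prime. The case $n=2$, $k=1$ of Theorem A(i) is the specialization of plane quintics to
hyperelliptic curves studied in \cite{Griffin}.

For $n=2$ the construction extends to surfaces, where it generalizes Horikawa's example.

\medskip

\noindent
{\bf Theorem B} (see Theorem \ref{surface-thm}). {\it For every $d=4k+1$ with $k\ge 1$ there is a smooth projective
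family of surfaces whose general fiber is a surface of degree $d$ in $\P^3$, and whose special fiber has ample
canonical class and does not embed into $\P^3$.}

\medskip

In both parts of Theorem A we degenerate $\P^2$ to a surface $X$ with one singular point, and let the plane curves
degenerate to a multiple $nE$ of a curve $E\sub X$ passing through this point. The smooth limit is a cyclic cover of
$E$ of degree $n$. Since the Weil divisor $E$ does not deform to $\P^2$, the degree $d$ need not be divisible by $n$.
In part (ii) the surface $X$ is one of the surfaces of \cite{HP}. In part (i) it is a cone over a plane curve of degree
$n$ with a total flex, which is not log terminal for $n\ge 3$. In this case the family is given by one explicit
equation, and the proof reduces to a genus computation.

Two ingredients have appeared before in other contexts. Polynomials of the shape \eqref{F-eq}, built from a singular
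curve in place of our smooth curve $\Gamma$, occur in Tono's classification \cite{Tono} of rational unicuspidal curves
with $\bar\kappa=1$. The equations \eqref{matrix-eq} used for Theorem B are a form of the extrasymmetric Pfaffian
format of Dicks and Reid (see \cite{Reid}).

Note that we do not determine all the degrees in which non-planar limits exist: the first prime not covered by
\cite{DS} or by Theorem A is $11$. Also, our construction does not answer Mori's question in dimension at least $3$
(see Remark \ref{threefold-rem}).

The paper is organized as follows. Section \ref{curves-sec} deals with curves. After some preliminary lemmas in Section
\ref{prelim-sec}, we construct the limit curve for Theorem A(i) in Section \ref{tower-sec}, and the corresponding
family of plane curves in Section \ref{flex-sec}. These three sections suffice to disprove the Conjecture. In Section
\ref{Markov-sec} we prove Theorem A(ii), and in Section \ref{prime-sec} we count the primes obtained. Section
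\ref{surfaces-sec} contains the proof of Theorem B.

\medskip

\noindent
{\it Conventions}. We work over $\C$. The locus of plane curves in $M_g$ is constructible, so its closure can be tested
using either algebraic or holomorphic families. A {\it general} element of a vector space is one lying outside a
suitable subset of measure zero. For divisors, $\equiv$ denotes numerical equivalence.

\section{Limits of plane curves}\label{curves-sec}

\subsection{Preliminaries}\label{prelim-sec}

We will use two classical facts about a smooth plane curve of degree $d\ge 4$ (see \cite[Ch.\ I, App.\ A]{ACGH}).
Its gonality is $d-1$, and all of its automorphisms are induced by automorphisms of $\P^2$. The fixed locus of a
nontrivial automorphism of $\P^2$ of finite order is contained in the union of a line and a point. Hence, a nontrivial
automorphism of the curve has at most $d+1$ fixed points.

We will also need the following form of Bertini's theorem.

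\begin{lem}\label{Bertini-lem}
Let $L$ be a line bundle on a complex manifold $Y$, let $\psi$ be a holomorphic section of $L$, and let
$V\sub H^0(Y,L)$ be a finite-dimensional subspace without base points. Then for general $v\in V$ the section $\psi+v$
is transversal to the zero section.
\end{lem}

\begin{proof}
The set of pairs $(y,v)$ with $\psi(y)+v(y)=0$ is a bundle of affine spaces over $Y$, so it is smooth. The regular
values of its projection to $V$ have the required property, and we conclude by Sard's theorem.
\end{proof}

The next lemma allows us to identify a limit by looking at a single affine chart.

\begin{lem}\label{limit-lem}
Let $\Phi_s\in\C[s,s^{-1}][x,y,w]$ be a form of degree $d\ge 4$, and let $U\to\A^1$ be a smooth morphism of relative
dimension $1$, where $U$ is quasi-projective and $s$ is the coordinate on $\A^1$. Assume that
\begin{itemize}
\item over $s\neq 0$ the scheme $U$ is an open subscheme of $\{\Phi_s=0\}\sub\P^2\times\G_m$;
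\item the fiber $U_0$ is a nonempty open subset of a smooth connected projective curve $C_0$ of genus
$g=(d-1)(d-2)/2$.
\end{itemize}
Then the curve $\Phi_s=0$ is smooth for general $s$, and its limit in $M_g$ as $s\to 0$ is $C_0$.
\end{lem}

\begin{proof}
A base change $(T,0)\to(\A^1,0)$, where $T$ is a smooth curve, preserves both the smoothness of $U$ and the fiber
$U_0$. After such a base change we can assume that the components of the generic fiber of $U$ are geometrically
irreducible. Let us replace $U$ by its connected component containing $U_0$, and let $\bar U$ be a projective closure
of $U$ over $T$.

By the semistable reduction theorem, after a further base change there is a smooth surface $\DD$ with a projective
birational morphism $\DD\to\bar U$, such that the fiber $\DD_0$ is reduced and nodal. Since $U$ is normal, this
morphism is an isomorphism over the generic point of $U_0$. Thus, $C_0$ is the normalization of a component of
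$\DD_0$.

The genus $g'$ of the general fiber of $\DD$ equals the sum of the geometric genera of the components of $\DD_0$ plus
the first Betti number of the dual graph. Hence, $g'\ge g$. On the other hand, the general fiber is the normalization
of a component of a plane curve of degree $d$. So $g'\le g$, with equality only if this plane curve is smooth. We
deduce that the plane curve is smooth, and that $\DD_0$ consists of $C_0$ and of trees of rational curves, each
attached at one point. The stable model of $\DD_0$ is therefore $C_0$.
\end{proof}

\subsection{A tower of cyclic covers}\label{tower-sec}

Let us fix $n\ge 2$ and $k\ge 1$, and set $d=kn^2+1$. We consider the forms
$$r=w^{n-1}-x^{n-1},\qquad q=y^n-xr,\qquad \b=w^{kn-n+2}$$
on $\P^2$. The partial derivatives of $q$ have no common zeros, so the curve $\Gamma=\{q=0\}$ is smooth. The line $x=0$
meets $\Gamma$ only at the point $p=(0:0:1)$. At this point $r$ and $\b$ do not vanish, and $y$ has a simple zero on
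$\Gamma$.

Let $\ga$ and $f$ be forms in $x,y,w$ of degrees $kn$ and $d$, respectively. We introduce variables $z$ and $u$ of
degrees $n$ and $kn+1$, and set
$$\a=z^k-\ga.$$
Consider the following homogeneous equations:
\begin{equation}\label{tower-eq}
q=0,\qquad y\a+r\b=0,\qquad u^n=z\a^n+rf.
\end{equation}
In the chart $w=1$, the second equation adjoins a $k$th root to the function field of $\Gamma$, and the third
equation then adjoins an $n$th root.

\begin{prop}\label{tower-prop}
Choose $\ga$ general, and then $f$ general. Then the equations \eqref{tower-eq} define a tower of smooth connected
projective curves
$$C_0\to E\to\Gamma,$$
where $E\to\Gamma$ has degree $k$ and $C_0\to E$ has degree $n$. The curve $C_0$ has genus $(d-1)(d-2)/2$ and gonality
at most $d-1-kn$. In particular, it is not a plane curve.
\end{prop}

\begin{proof}
We denote by $\OO(i)$ the pull-back of $\OO_{\P^2}(i)$ to any of the curves involved.

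\noindent
{\bf Step 1}. The second equation in \eqref{tower-eq} can be written as $z^k=\varphi$, where
$$\varphi=\ga-\frac{r\b}{y}=\ga-\frac{y^{n-1}\b}{x}$$
is a rational section of $\OO(kn)$ on $\Gamma$. The first expression shows that $\varphi$ has a simple pole at $p$, and
the second shows that it is regular elsewhere. Hence, $\varphi$ has $kn^2+1=d$ zeros. They are simple by Lemma
\ref{Bertini-lem}. Thus, $E$ is connected, and $E\to\Gamma$ is totally ramified over $d+1$ points and unramified
elsewhere. This gives
\begin{equation}\label{genus-E-eq}
2g(E)-2=kn(n-3)+(k-1)(d+1).
\end{equation}
Let $P\in E$ be the point over $p$. On $E$ we have $\div(x)=knP$, and $z$ is a rational section of $\OO(n)$ whose only
pole is a simple pole at $P$.

\noindent
{\bf Step 2}. On $E$ we have $\a=-r\b/y$ and $y^n=xr$. Therefore, the third equation in \eqref{tower-eq} becomes
$$u^n=rh=\frac{y^n}{x}\,h,\qquad\text{where}\quad h=f+\frac{(-\b)^nr^{n-2}z}{x}.$$
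Here $h$ is a rational section of $\OO(d)$, which has a pole of order $kn+1$ at $P$ and is regular elsewhere. Since
$\OO(d)$ has degree $knd$ on $E$, the section $h$ has $kn(d+1)+1$ zeros. They are again simple by Lemma
\ref{Bertini-lem}.

The divisor of $y^n/x$ is divisible by $n$, and $kn+1$ is prime to $n$. Hence, $C_0$ is connected, and $C_0\to E$ is
totally ramified over $P$ and over the zeros of $h$, and is unramified elsewhere. Using \eqref{genus-E-eq} and the
equality $kn^2=d-1$, we obtain
\begin{align*}
2g(C_0)-2&=n\bigl(2g(E)-2\bigr)+(n-1)\bigl(kn(d+1)+2\bigr)\\
&=(d-1)(n-3)+(d+1)(d-1-n)+2(n-1)\\
&=d(d-3),
\end{align*}
as required.

\noindent
{\bf Step 3}. The divisor of zeros of the function $x/y$ on $\Gamma$ is $(n-1)p$. So its pull-back to $C_0$ has degree
$kn(n-1)=d-1-kn$. A smooth plane curve of the same genus as $C_0$ has degree $d$ and gonality $d-1$, so it cannot be
isomorphic to $C_0$.
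\end{proof}

\subsection{Degrees $kn^2+1$}\label{flex-sec}

We keep the notation of Section \ref{tower-sec}. Since $q\equiv y^n$ modulo $r$, the expression
\begin{equation}\label{F-eq}
F(x,y,w,z)=\frac{(y\a+r\b)^n-q\a^n}{r}=x\a^n+\sum_{i=1}^n\binom{n}{i}(y\a)^{n-i}r^{i-1}\b^i
\end{equation}
is a polynomial. It is homogeneous of degree $n(kn+1)-(n-1)=d$. Substituting a multiple of $q$ for $z$, we get a form
of degree $d$ in $x,y,w$:
$$\Phi_s=F(x,y,w,s^{-n}q)-s^nf.$$

\begin{thm}\label{flex-thm}
Let $\ga$ and $f$ be as in Proposition \ref{tower-prop}. Then for general $s$ the equation $\Phi_s=0$ defines a smooth
plane curve of degree $d=kn^2+1$. As $s\to 0$, these curves converge in $M_g$ to the non-planar curve $C_0$.
\end{thm}

\begin{proof}
Let us set $w=1$. In the affine space with coordinates $x,y,z,u,s$, consider the locally closed subscheme $U'$ given by
the condition $ryzu\neq 0$ and by the equations
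\begin{equation}\label{family-eq}
q=s^nz,\qquad y\a+r\b=su,\qquad u^n=z\a^n+rf.
\end{equation}

For $s=0$ these are the equations \eqref{tower-eq}. Their Jacobian matrix with respect to $(y,z,u)$ is triangular, with
the invertible diagonal entries
$$ny^{n-1},\qquad kyz^{k-1},\qquad nu^{n-1}.$$
Hence, the fiber $U'_0$ has an open neighborhood $U\sub U'$ which is smooth of relative dimension $1$ over the
$s$-line. Furthermore, $U'_0$ is \'etale over $\Gamma$, and its fiber over the generic point of $\Gamma$ is the spectrum
of the function field of $C_0$. So $U'_0$ is a nonempty open subset of $C_0$.

Over $s\neq 0$ the first two equations in \eqref{family-eq} express $z$ and $u$ as polynomials in $x$ and $y$. After
multiplication by $s^n$, the third equation becomes
$$(y\a+r\b)^n-q\a^n=s^nrf,$$
i.e., $r\Phi_s=0$. Since $r$ is invertible on $U$, over $s\neq 0$ the scheme $U$ is an open subscheme of
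$\{\Phi_s=0\}$. Now the assertion follows from Lemma \ref{limit-lem} and Proposition \ref{tower-prop}.
\end{proof}

\begin{ex}
For $d=17$ we have $g=120$, and the theorem gives two kinds of limits.

With $n=2$ and $k=4$, we have $q=x^2+y^2-xw$, and the family is
$$x\a^2+2yw^8\a+(w-x)w^{16}=s^2f,\qquad \a=s^{-8}q^4-\ga,$$
where $\ga$ and $f$ are general forms of degrees $8$ and $17$. The limit is a double cover, branched at $146$ points,
of a curve of genus $24$ with a map of degree $4$ to $\P^1$. Its gonality is at most $8$, while that of a smooth plane
curve of degree $17$ is $16$.

With $n=4$ and $k=1$, the limit is a cyclic cover of degree $4$ of a plane quartic, branched at $74$ points.
\end{ex}

\subsection{Progressions attached to Markov triples}\label{Markov-sec}

Let $(a,b,c)$ be a Markov triple with $c>1$ (we do not assume that $c$ is the largest entry). Its entries are pairwise
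coprime and are not divisible by $3$. The weighted projective plane $\P=\P(a^2,b^2,c^2)$ has $-K_\P=\OO(3abc)$ and
$K_\P^2=9$.

The germ of $\P$ at the point $P=(0:0:1)$ is the quotient of $\C^2$ by $\mu_{c^2}$, acting on the coordinates
$(\xi,\eta)$ with the weights $(a^2,b^2)$. Setting $u=\xi^c$, $v=\eta^c$, $w=\xi\eta$, we can identify it with the
fiber over $t=0$ of the family
\begin{equation}\label{Wahl-eq}
\{uv=w^c+t\}/\mu_c,
\end{equation}
where $\mu_c$ acts on $(u,v,w)$ with the weights $(a^2,-a^2,3ab)$. All three weights are prime to $c$. The family
\eqref{Wahl-eq} is the miniversal $\Q$-Gorenstein deformation of this germ. The other singular points of $\P$ have a
similar description.

We will use the following result of \cite{HP} (see Prop.\ 3.1 there): the surface $\P$ has a projective
$\Q$-Gorenstein deformation whose base is the product of the bases of the miniversal $\Q$-Gorenstein deformations of
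its singular points, and which induces these local deformations. Its fibers have quotient singularities, ample $-K$,
and $K^2=9$. So they satisfy $H^2(\OO)=0$, and the smooth fibers are isomorphic to $\P^2$.

Let $X$ be a fiber, sufficiently close to $\P$, on which $P$ is kept and the other singular points are smoothed.
Varying the parameter $t$ in \eqref{Wahl-eq}, we get a family $\XX\to\De$ over a disc, with $\XX_0=X$ and
$\XX_t\simeq\P^2$ for $t\neq 0$. We will shrink $\De$ whenever necessary.

\begin{lem}\label{E-lem}
For all sufficiently large $d$ with $bd\equiv a\bmod c^2$, there is a curve $E\sub X$ with the following properties:
\begin{enumerate}
\item $E\equiv-\frac{d}{3c}K_X$;
\item $E$ is smooth away from $P$, and near $P$ it is the image of the axis $\xi=0$ for a suitable choice of the
coordinates $(\xi,\eta)$;
\item $H^1(X,\OO(cE))=0$, and the linear system $|cE|$ has no base points on $X\setminus\{P\}$.
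\end{enumerate}
\end{lem}

\begin{proof}
The deformation from $\P$ to $X$ is trivial near $P$, so we can resolve this point simultaneously in all the fibers.
Since $H^2(\OO)=0$, line bundles on the central fiber of the resulting family extend to the nearby fibers.

If $N$ is divisible by $a^2b^2$, then $\OO_\P(N)$ is invertible away from $P$. Let us extend it to a line bundle on the
resolution of $P$, deform this line bundle, and push it forward to $X$. We get a Weil divisor class $D_N$ on $X$. The
degrees on the exceptional curves are preserved under deformation. Hence, $D_N$ has the same class as $\OO(N)$ in the
local class group at $P$, and the numbers $D_N^2$ and $D_N\cdot K_X$ are the same as on $\P$. By the Hodge index
theorem,
$$D_N\equiv-\frac{N}{3abc}K_X.$$

Taking $N=a^2b^2c^2$, we get a Cartier divisor numerically equivalent to $-\frac{abc}{3}K_X$. The divisor $cK_X$ is also
Cartier, and $ab$ is prime to $3$. So there is an ample Cartier divisor $L\equiv-\frac{c}{3}K_X$.

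Next, let us choose $N$ divisible by $a^2b^2$, with $N\equiv a^2\bmod c^2$. Then $d_0=N/(ab)$ satisfies
$bd_0\equiv a\bmod c^2$. Thus, any $d$ as in the statement has the form $d_0+jc^2$, and
$$D:=D_N+jL\equiv-\frac{d}{3c}K_X.$$
For $j\gg 0$ the sheaf $\OO(D)$ is globally generated and $H^1(X,\OO(cD))=0$. Let $E$ be a general member of $|D|$.
Then (1) and (3) hold, and $E$ is smooth away from $P$.

The stalk of $\OO(D)$ at $P$ consists of the functions of weight $a^2$ on $\C^2$, and $\xi$ is one of them. By global
generation, $\xi$ occurs with a nonzero coefficient in the local equation of $E$. So we can use this equation as the
new coordinate $\xi$, which gives (2).
\end{proof}

\begin{thm}\label{Markov-thm}
Let $(a,b,c)$ be a Markov triple with $c>1$. Then for all sufficiently large $d$ with $bd\equiv a\bmod c^2$ there
exists a non-planar smooth limit of plane curves of degree $d$.
\end{thm}

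\begin{proof}
Let $E$ be as in Lemma \ref{E-lem}. By the uniqueness of miniversal deformations, after changing the parameter $t$ we
can assume that near $P$ the family $\XX$ is given by \eqref{Wahl-eq}, and that $E$ is the image of $\{u=w=0\}$. Then
$cE$ pulls back to the divisor of $u$ on the surface $uv=w^c$.

\noindent
{\bf Step 1}. {\it The divisor $cE$ deforms to a plane curve of degree $d$.}

The canonical sheaf corresponds to the character of $\mu_c$ of weight $3ab$, which is a generator of the character
group. So $cE-mK_X$ is Cartier for some integer $m$. Since $H^2(X,\OO)=0$, it extends to a line bundle $\LL$ on $\XX$.
Let
$$\FF=\LL\otimes\omega_{\XX/\De}^{[m]},$$
where $[m]$ denotes the reflexive power. This sheaf is invertible away from $P$, and near $P$ it is the sheaf of
functions on $\{uv=w^c+t\}$ of the same weight as $u$. Thus, $\FF$ is flat over $\De$ and restricts to $\OO(cE)$ on
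$X$. Since $-K_X\cdot cE=3d$, it restricts to $\OO(d)$ on the other fibers.

By Lemma \ref{E-lem}(3), all the sections of $\OO(cE)$ extend to $\FF$. Let $F$ be a section of $\FF$ whose restriction
to $X$ has divisor $cE$. Near a point of $E\setminus\{P\}$ we can choose coordinates $(\zeta,G,t)$ on $\XX$ and a
trivialization of $\FF$, so that
$$E=\{G=t=0\},\qquad F=G^c+t\,h(\zeta,G,t).$$
Since $c\ge 2$, the differential $dF$ along $E\setminus\{P\}$ equals $h\,dt$. Hence, the restrictions of the functions
$h$ glue to a section $h_E$ of $\OO(cE)$ on $E\setminus\{P\}$. Replacing $F$ by $F+tf$, where $f$ is a section of
$\FF$, adds $f|_E$ to $h_E$. So by Lemmas \ref{Bertini-lem} and \ref{E-lem}(3) we can assume that $h_E$ has only simple
zeros.

Let $\CC\sub\XX$ be the divisor of $F$, and let $\CC'$ be the normalization of its base change under $t=s^c$.

\noindent
{\bf Step 2}. {\it The family $\CC'$ is smooth over the $s$-disc, and its fibers over $s\neq 0$ are those of $\CC$.}

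Since $\CC$ is proper over $\De$, it is enough to check this near each point of $E$.

Near a point of $E\setminus\{P\}$ the function $\sigma=G/s$ satisfies
\begin{equation}\label{sigma-eq}
\sigma^c+h(\zeta,s\sigma,s^c)=0.
\end{equation}
The surface defined by this equation in the coordinates $(\zeta,\sigma,s)$ is finite over the base change of $\CC$, and
is isomorphic to it over $s\neq 0$. It is smooth over the $s$-disc along $s=0$, because $h_E$ has simple zeros.
Therefore, it is the normalization.

Near $P$ let us use $(u,v,w)$ as coordinates on the cover $\{uv=w^c+t\}$. There we have $F=\epsilon u+th'$, where
$\epsilon$ is a unit and $h'$ is holomorphic. The function $t=uv-w^c$ vanishes to order at least $2$ at the origin. So
the surface $\wt\CC=\{F=0\}$ is smooth, with coordinates $(v,w)$. Substituting $u=-th'/\epsilon$ into $t=uv-w^c$, we
find that on $\wt\CC$
$$t\cdot(1+vh'/\epsilon)=-w^c.$$
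Thus, $t/w^c$ is a $\mu_c$-invariant unit on $\wt\CC$. Multiplying $w$ by a $c$th root of this unit, we can assume that
$t=w^c$, without changing the weight of $w$.

The base change of $\wt\CC$ is now the union of the $c$ surfaces $s=\lambda w$, where $\lambda^c=1$. They are smooth
over the $s$-disc and disjoint over $s\neq 0$. Since the weight of $w$ is prime to $c$, the group $\mu_c$ permutes them
simply transitively. Hence, over a neighborhood of $P$ the family $\CC'$ is isomorphic to any one of them.

\noindent
{\bf Step 3}. {\it The central fiber $C_0$ of $\CC'$ is not a plane curve.}

By Step 2, $C_0$ is a smooth limit of plane curves of degree $d$. In particular, it is connected. The Galois group of
the base change acts on $C_0$ with quotient $E$. By \eqref{sigma-eq} and the description near $P$, this action is free
away from its fixed points. Let $\nu$ be the number of fixed points. The adjunction formula on the normal surface $X$
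gives
$$2g(E)-2\le (K_X+E)\cdot E=\frac{d^2}{c^2}-\frac{3d}{c}.$$
So by the Riemann--Hurwitz formula,
$$(c-1)\nu=d(d-3)-c\bigl(2g(E)-2\bigr)\ge\frac{(c-1)d^2}{c}.$$
For $d>c$ we get $\nu\ge d^2/c>d+1$. As we saw in Section \ref{prelim-sec}, this is impossible for a plane curve of
degree $d$.
\end{proof}

\subsection{Prime degrees}\label{prime-sec}

\begin{cor}\label{prime-cor}
Consider the primes $d$ that are not Markov numbers and for which there exists a non-planar smooth limit of plane
curves of degree $d$. This set contains $17$, $19$, $37$, $41$, $53$, $61$, $73$ and $97$, and its lower density in the
set of all primes is greater than $2/3$.
\end{cor}

\begin{proof}
The Markov numbers below $100$ are $1,2,5,13,29,34,89$. For each of the listed primes, $d-1$ is divisible by $4$ or by
$9$. So the first assertion follows from Theorem \ref{flex-thm}.

For every prime $\ell$, Theorem \ref{flex-thm} covers the class $1\bmod\ell^2$. Theorem \ref{Markov-thm}, applied to
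the triples
$$(2,1,5),\quad (1,2,5),\quad (5,1,13),\quad (1,5,13),$$
covers all large $d$ in the classes $2,13\bmod 25$ and $5,34\bmod 169$. Let us use only the primes $\ell\le 23$. By the
prime number theorem for arithmetic progressions, the primes lying in none of these classes have density
$$\frac12\cdot\frac56\cdot\frac{17}{20}\cdot\frac{41}{42}\cdot\frac{109}{110}\cdot\frac{153}{156}\cdot
\frac{271}{272}\cdot\frac{341}{342}\cdot\frac{505}{506}=0.3331\ldots<\frac13.$$
Finally, there are $O(\log^2N)$ Markov numbers up to $N$ by \cite{Zagier}, so removing them does not change the density.
\end{proof}

\section{Limits of surfaces}\label{surfaces-sec}

\subsection{Equations attached to a symmetric matrix}\label{matrix-sec}

Lemma \ref{limit-lem} is specific to curves, so for surfaces we need a complete set of equations for the family.

Let $M=(m_{ij})$ be a symmetric $3\times 3$ matrix over a commutative ring, let $v=(v_1,v_2,v_3)^T$ be a column vector,
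and let $z$ be an element of the ring. We consider the equations
\begin{equation}\label{matrix-eq}
Mv=0,\qquad \adj(M)=z\,vv^T,
\end{equation}
where $\adj(M)$ is the adjugate matrix. Let $(e_i)$ denote the $i$th entry of the first equation, and $(e_{ij})$ the
$(i,j)$ entry of the second.

\begin{lem}\label{matrix-lem}
(i) If $v_i$ is invertible, then \eqref{matrix-eq} follows from $(e_1)$, $(e_2)$, $(e_3)$ and $(e_{ii})$.

\noindent
(ii) If $m_{ii}$ is invertible, then \eqref{matrix-eq} follows from $(e_i)$ and the three equations $(e_{jl})$ with
$j,l\neq i$.
\end{lem}

\begin{proof}
(i) In a basis containing $v$, the symmetric form $M$ has a zero row and a zero column. Hence, $\adj(M)$ is a scalar
multiple of $vv^T$. The scalar is determined by the $(i,i)$ entry.

\noindent
(ii) We can assume that $i=3$. Adding multiples of the third basis vector to the first two preserves the system
\eqref{matrix-eq}, as well as each of the four given equations. So we can assume that $M$ is block diagonal, with a
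$2\times 2$ block $N$ and the entry $m_{33}$. The given equations then say that $v_3=0$ and
$\adj(N)=m_{33}^{-1}z\,v'v'^T$, where $v'=(v_1,v_2)^T$. It follows that $Nv'=0$ and $\det(N)=0$, which gives the
remaining equations.
\end{proof}

\subsection{Degrees $4k+1$}\label{surface-family-sec}

Let $d=4k+1$, where $k\ge 1$. Consider the weighted projective space with the coordinates $x_0,x_1,x_2,y$ of degree $1$,
the coordinate $z$ of degree $2$, and the coordinates $u_0,u_1$ of degree $2k+1$. Let us choose a general pair of forms
$(\ga,\b)$ of degree $2k$ in $x_0,x_1,x_2,y$, and then a general form $f$ of degree $d$ in the same variables. We set
$\a=z^k-\ga$ and
$$M=\begin{pmatrix}x_0&x_1&u_0\\ x_1&x_2&u_1\\ u_0&u_1&f\end{pmatrix},\qquad
v=\begin{pmatrix}\a\\ \b\\ -s\end{pmatrix}.$$
Then the equations \eqref{matrix-eq} are homogeneous, and they define a projective family $\cS$ over the $s$-line.
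Explicitly, they are
\begin{align*}
(e_1)\ \ &x_0\a+x_1\b=su_0, & (e_{11})\ \ &x_2f-u_1^2=z\a^2, & (e_{12})\ \ &u_0u_1-x_1f=z\a\b,\\
(e_2)\ \ &x_1\a+x_2\b=su_1, & (e_{22})\ \ &x_0f-u_0^2=z\b^2, & (e_{13})\ \ &x_2u_0-x_1u_1=sz\a,\\
(e_3)\ \ &u_0\a+u_1\b=sf, & (e_{33})\ \ &x_0x_2-x_1^2=s^2z, & (e_{23})\ \ &x_0u_1-x_1u_0=sz\b.
\end{align*}

\begin{thm}\label{surface-thm}
The family $\cS$ is smooth over a neighborhood of $s=0$. For $s\neq 0$ in this neighborhood, the fiber $\cS_s$ is a
surface of degree $d$ in $\P^3$. The fiber $\cS_0$ has ample canonical class and does not embed into $\P^3$.
\end{thm}

\begin{proof}
First, let $s\neq 0$. By Lemma \ref{matrix-lem}(i), we only need the equations $(e_1)$, $(e_2)$, $(e_3)$ and
$(e_{33})$. Three of them eliminate $z$, $u_0$ and $u_1$. The remaining one is the equation
$$x_0\a^2+2x_1\a\b+x_2\b^2=s^2f$$
of degree $d$ in $\P^3$.

Next, let us show that near each point of $\cS_0$ the affine cone over $\cS$ is cut out by four equations whose
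differentials along the fiber are independent. There are three cases.

\noindent
Case 1. $(x_0,x_1,x_2)\neq 0$. By $(e_{33})$, either $x_0$ or $x_2$ is nonzero. In the chart $x_0=1$, by Lemma
\ref{matrix-lem}(ii), we can use the equations $(e_{33})$, $(e_{23})$, $(e_1)$ and $(e_{22})$. For $s=0$ they become
$$x_2=x_1^2,\qquad u_1=x_1u_0,\qquad z^k-\ga+x_1\b=0,\qquad u_0^2=f-z\b^2.$$
By Lemma \ref{Bertini-lem}, the third equation defines a smooth surface in the coordinates $(x_1,y,z)$, and $f-z\b^2$
is transversal to zero on this surface. This gives the required independence. The chart $x_2=1$ is treated in the same
way, with the last two equations replaced by $x_1\a+\b=0$ and $u_1^2=f-z\a^2$.

\noindent
Case 2. $x_0=x_1=x_2=0$ and $y\neq 0$. Since $\b$ is general, it does not vanish at such a point. By Lemma
\ref{matrix-lem}(i), we can use the equations $(e_1)$, $(e_2)$, $(e_{22})$ and $(e_3)$. Their Jacobian matrix with
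respect to $(x_1,x_2,z,u_1)$ is triangular, with the diagonal entries $\b,\b,-\b^2,\b$.

\noindent
Case 3. $x_0=x_1=x_2=y=0$. Here $\b=f=0$ and $\a=z^k$. The equations $(e_{22})$ and $(e_{11})$ give $u_0=0$ and
$u_1^2=-z^{2k+1}$. Hence, $z$, $u_1$ and $\a$ are all nonzero. By Lemma \ref{matrix-lem}(i), we can use the equations
$(e_1)$, $(e_2)$, $(e_3)$ and $(e_{11})$. Their Jacobian matrix with respect to $(x_0,x_1,u_0,u_1)$ is triangular, with
the diagonal entries $\a,\a,\a,-2u_1$.

In Cases 1 and 2 some coordinate of degree $1$ is nonzero, and in Case 3 two coordinates of coprime degrees are
nonzero. So $\G_m$ acts freely on the punctured cone. It follows that $\cS$ is smooth of relative dimension $2$ over a
neighborhood of $s=0$, and that $\OO(1)$ is a relatively ample line bundle on it.

Let $L$ be the restriction of $\OO(1)$ to $\cS_0$. On the nearby fibers the canonical bundle is $\OO(d-4)$. Since
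$\cS_0$ is smooth and connected, we get $K_{\cS_0}\simeq L^{d-4}$, which is ample.

Finally, suppose that $\cS_0$ embeds into $\P^3$. Comparing the geometric genera, we see that the image has degree $d$.
The Picard group of a smooth surface in $\P^3$ is torsion free, so $L$ is the hyperplane bundle. Thus, $h^0(L)=4$ and
$L$ has no base points. On the other hand, the equations in Case 1 show that the sections $x_0,x_1,x_2,y$ of $L$ define
a dominant rational map from $\cS_0$ to the quadric cone $x_0x_2=x_1^2$. So these four sections are linearly
independent. They all vanish at the point of Case 3, which is a contradiction.
\end{proof}

\begin{rem}\label{threefold-rem}
Adding one more coordinate of degree $1$, we get a family of threefolds. However, its special fiber is singular at the
points where
$$x_0=x_1=x_2=u_0=u_1=\a=\b=0,$$
near which it is given by the equation $u_0\a+u_1\b=0$. Such points always exist. This is why the construction does not
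apply to Mori's question.
\end{rem}

\end{document}
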